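\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nb}{N_{\uparrow}}
\newcommand{\Na}{N_{\downarrow}}
\newcommand{\Nl}{N_{\rightarrow}}
\newcommand{\Narb}{N_{\mathrm{arb}}}

\title{Optimal semi-online colourings of\\ bottomless rectangles and arborescences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how long a semi-online algorithm can $k$-colour bottomless rectangles, presented by a sweep, so that every $m$-fold covered point sees two colours.
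Cardinal, Knauer, Micek, P\'alv\"olgyi, Ueckerdt and Varadarajan showed that every such algorithm eventually fails.
We determine the number $N$ of rectangles needed to make it fail, up to an absolute constant factor in $\log N$, for all $k,m\ge2$ and all four directions.
For $n$ rectangles and fixed $k$, the best possible $m$ has order $\log n$, $\log n/\log\log n$ or $\sqrt{\log n}$, depending on the direction and on $k$.

We also solve the corresponding problem for arborescences in leaf-to-root order, and for rectangles with disjoint boundaries swept from below.
Here the best possible $m$ is $\log^*n+O(1)$, and for $k\ge4$ we find the exact height of the tower that describes $N$.
\end{abstract}

\section{Introduction}

Many colourings of geometric hypergraphs are constructed by sweeping the objects and fixing their colours along the way; see \cite{survey} for a survey of the field.
A basic test case is given by \emph{bottomless rectangles}, the sets $[l,r]\times(-\infty,t]$.
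Asinowski et al.~\cite{A+13} used a sweep to colour points with respect to these ranges.
In the dual problem, Keszegh \cite{K} showed that any finite family of bottomless rectangles has a $2$-colouring in which every $3$-fold covered point sees both colours.
This paper asks how close a sweep can come to such a colouring.

\begin{definition}
A \emph{semi-online algorithm} receives one rectangle per round. It may then irrevocably colour any of the uncoloured rectangles received so far, using $k$ colours.
It \emph{fails at depth $m$} if at the end of some round a point is covered by at least $m$ rectangles, no two of which have received different colours.
We write $\Nb(k,m)$ for the least $n$ such that every deterministic algorithm fails on some input of at most $n$ rectangles presented \emph{from below}, that is, by increasing $t$.
We define $\Na(k,m)$ for the sweep \emph{from above} (decreasing $t$) and $\Nl(k,m)$ for the sweep \emph{from the left} (increasing $l$) in the same way.
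\end{definition}

The sweep from the right is symmetric to the sweep from the left.
We assume that all coordinates in the input are distinct, and logarithms are binary unless a base is shown.

Cardinal, Knauer, Micek, P\'alv\"olgyi, Ueckerdt and Varadarajan \cite{source} proved that all these numbers are finite, even for very restricted configurations. They give no explicit bound.
The sweep from above was treated earlier by Cardinal, Knauer, Micek and Ueckerdt \cite{CKMU}, whose strategy uses $2^{O(km^2)}$ rectangles.
On the algorithmic side, the closest work is that of Keszegh, Lemons and P\'alv\"olgyi \cite{KLP} on \emph{online} algorithms, which colour each object on arrival.
In our language, the online analogue of $\Nl(k,m)$ is $2m-1$ for $k=2$, is $m^2$ for $k=3$, and is $2^{\Theta(km)}$ for $k\ge4$.
Our main result gives matching bounds for semi-online algorithms in every case.

\begin{theorem}\label{thm:rect}
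For all $k,m\ge2$ the following estimates hold, with absolute implied constants.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
 & $k=2$ & $k=3$ & $k\ge4$\\ \hline
$\log\Nb(k,m)$ \textup{(below)} & $\Theta(m)$ & $\Theta(m)$ & $\Theta(km)$\\ \hline
$\log\Nl(k,m)$ \textup{(left or right)} & $\Theta(m)$ & $\Theta(m\log m)$ & $\Theta(km^2)$\\ \hline
$\log\Na(k,m)$ \textup{(above)} & $\Theta(m)$ & $\Theta(m^2)$ & $\Theta(km^2)$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

Thus, for fixed $k$, the least depth that can be maintained on $n$ rectangles is
\begin{itemize}
\item $\Theta(\log n)$ from below for every $k$, and from every direction for $k=2$,
\item $\Theta(\log n/\log\log n)$ from the left or right for $k=3$, and
\item $\Theta(\sqrt{\log n})$ in all other cases.
\end{itemize}
In the last case the strategy of \cite{CKMU} turns out to be optimal. The matching algorithm is the most involved part of the paper.

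The authors of \cite{source} derive their result from one about arborescences, which are rooted trees with edges directed away from the root.
In a \emph{leaf-to-root order}, each new vertex comes with edges to some of the current roots.
An algorithm now fails if some directed path on $m$ vertices does not carry two colours.
Let $\Narb(k,m)$ be the number of vertices needed to force this, which is finite by \cite{source}.
Put $\tw_0(x)=x$ and $\tw_{h+1}(x)=2^{\tw_h(x)}$.

\begin{theorem}\label{thm:arb}
For $k\ge4$ and $m\ge2$,
\[
\tw_{m-1}(k-\log k-2)\le\Narb(k,m)\le\tw_{m-1}(k+2).
\]
For $k\in\{2,3\}$ the upper bound still holds, and $\Narb(k,m)\ge\tw_{m-6}(3)$ for $m\ge7$.
\end{theorem}

So arborescences force depth only $\log^*n+O(1)$, and the bounds of Theorem~\ref{thm:rect} cannot be obtained through them.

In Section~\ref{sec:sweeps} we translate the sweeps into games on intervals and quadrants, give the strategies of the adversary, and present the algorithms of logarithmic depth.
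In Section~\ref{sec:main} we construct the remaining algorithms and prove Theorem~\ref{thm:rect}.
In Section~\ref{sec:arb} we prove Theorem~\ref{thm:arb} and apply it to rectangles with disjoint boundaries.

\section{Sweeps of bottomless rectangles}\label{sec:sweeps}

\subsection{Intervals and quadrants}

We regard the input as chosen by an adversary.
By backward induction, every deterministic algorithm fails within $n$ rounds if and only if the adversary has a strategy that wins within $n$ rounds against all responses.

For the vertical sweeps, replace each rectangle by the interval $[l,r]$. We call the points of the line \emph{positions}.
From above, the rectangles reaching a given height form a prefix of the input. The requirement is therefore that every position lying in at least $m$ intervals sees two colours.
From below they form a suffix. The requirement is then that, after every round, the \emph{last} $m$ intervals containing such a position carry two colours.

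For the sweep from the left, replace each rectangle by the point $(-r,-t)$.
The rectangles covering $(x,y)$ correspond to the points of a prefix of the input that lie in $(-\infty,-x]\times(-\infty,-y]$.
We call such a set a \emph{quadrant}.
The adversary can put all left sides to the left of all right sides, so this sweep is equivalent to colouring points so that every quadrant with at least $m$ points contains two colours.

Finally, $x\in[l,r]$ if and only if $(l,-r)$ lies in the quadrant with apex $(x,-x)$.
Thus we may view intervals as points and positions as \emph{diagonal} quadrants. In particular,
\begin{equation}\label{eq:compare}
\Nl(k,m)\le\Na(k,m).
\end{equation}
We write $p\prec q$ if $p$ is smaller than $q$ in both coordinates. For intervals this means that $p$ contains $q$.

\subsection{Strategies for the adversary}

A \emph{cell} is an open interval that contains no endpoint of a presented interval.
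Our first strategy uses the comparison of two colour vectors from \cite{CKMU,KLP}.
The new point is that an interval which the algorithm refuses to colour can simply be abandoned.

\begin{proposition}\label{prop:advbelow}
$\Nb(k,m)\le3^{(k+1)m}$.
\end{proposition}
\begin{proof}
A \emph{$v$-profile} consists of positions $x_1,\dots,x_k$ and integers $a_1,\dots,a_k\ge0$ of sum at least $v$, such that $x_i$ lies in at least $a_i$ intervals and the last $a_i$ of them have colour $i$.
We define a strategy $S(v,d)$, to be played in a cell $U$ whose last $m-d$ covering intervals, the \emph{guards}, are uncoloured.
It presents only subintervals of $U$, and stops as soon as a guard is coloured or the algorithm fails.
If neither happens, it produces a $v$-profile in $U$.

For $v=0$ there is nothing to do, and for $d=0$ the algorithm has already failed.
Otherwise choose separated cells $U_1,U_2,U_3\subset U$ from left to right, and play $S(v-1,d)$ in $U_1$ and then in $U_2$.
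If the two resulting vectors $(a_i)$ differ, their coordinatewise maximum gives a $v$-profile.
If they agree, present an interval $I\supset U_2\cup U_3$ disjoint from $U_1$.
Unless $I$ is coloured at once, play $S(v,d-1)$ in $U_3$ with $I$ as an additional guard.
If this produces a $v$-profile, we are done.
Otherwise $I$ receives some colour $i$. Then $x_i$ from $U_2$, together with the other positions from $U_1$, gives a $v$-profile.

By induction, $S(v,d)$ presents at most $(3^{v+d}-1)/2$ intervals.
The strategy $S(k(m-1)+1,m)$ has no guards, and its profile has some $a_i\ge m$.
\end{proof}

In the next proposition, (b) is a count of the strategy in \cite{CKMU}. Part (c) combines the forcing argument of \cite{CKMU} with the online strategy for three colours in \cite{KLP}.

\begin{proposition}\label{prop:adv}
We have \textup{(a)} $\Na(2,m)\le4^m$, \textup{(b)} $\Na(k,m)\le2^{km^2}$, and \textup{(c)} $\Nl(3,m)\le(2m^2)^m$.
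\end{proposition}
\begin{proof}
(a) The strategy $S(a,b,g)$ is played in two cells, $U$ to the left of $V$.
Both are covered by the same $g$ uncoloured guards. Apart from these, $U$ is covered by exactly $a$ intervals, all red, and $V$ by exactly $b$ intervals, all blue.
The strategy presents only intervals with one endpoint in each cell, and runs until a guard is coloured or the algorithm fails.

If $\max(a,b)+g\ge m$, the algorithm has failed.
Otherwise present such an interval $I$. Unless it is coloured at once, play $S(a,b,g+1)$ in the interiors of $U\cap I$ and $V\cap I$.
If we have not stopped, $I$ is now coloured, say red.
Continue with $S(a+1,b,g)$ in a small cell just to the right of the left endpoint of $I$ and in $V\setminus I$. No interval presented after $I$ meets these cells.
The quantity $u=2m-a-b-2g$ decreases in both recursive calls, so at most $2^u-1$ intervals are used. Now play $S(0,0,0)$.

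(b) Build profiles as in Proposition~\ref{prop:advbelow}, without guards, and require that $x_i$ lies in exactly $a_i$ intervals.
To force a colour on $I$, play a winning strategy for depth $m-1$ in $U_3$, which is covered only by $I$.
A $v$-profile then costs at most $(2^v-1)(\Na(k,m-1)+1)$ intervals.
Hence $\Na(k,m)+1\le2^{km}(\Na(k,m-1)+1)$, and $\Na(k,1)=1$.

(c) We maintain quadrants $Q_1,Q_2,Q_3$ with apices $(a_i,b_i)$, where $a_1<a_2<a_3$ and $b_1>b_2>b_3$, and with no presented point on their boundaries.
The quadrant $Q_i$ contains exactly $n_i$ points, all of colour $i$. Initially $n_i=0$.

Present a point $p$ just south-west of $(a_1,b_3)$. It lies in all three quadrants, and it can be excluded from $Q_1$ or $Q_3$ by slightly decreasing $a_1$ or $b_3$, without losing other points.
Force a colour on $p$ by playing a winning strategy for depth $m-1$ in a tiny box just north-east of $(a_1,b_2)$.
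This box avoids all $Q_i$, and a quadrant with apex in it contains no earlier point except $p$.

If $p$ gets colour $2$, exclude it from $Q_1$ and $Q_3$.
If it gets colour $1$, exclude it from $Q_3$, and replace $Q_2$ by an empty quadrant with apex just north-east of the new $(a_1,b_3)$. Colour $3$ is symmetric.
The pair $(n_1+n_3,n_2)$ increases lexicographically, so some $n_i$ reaches $m$ in fewer than $2m^2$ steps.
Thus $\Nl(3,m)+1\le2m^2(\Nl(3,m-1)+1)$.
\end{proof}

\subsection{An online algorithm from below}

For $k\ge4$, put $\kappa=\lfloor k/4\rfloor$ and fix $\kappa$ disjoint \emph{palettes} of four colours, indexed modulo $\kappa$.
A \emph{run} of a word is a maximal block of equal letters.

\begin{proposition}\label{prop:online}
For $k\ge4$ we have $\Nb(k,m)\ge(3/2)^{(m-1)\kappa}$.
\end{proposition}
\begin{proof}
An interval is \emph{visible} at $x$ if it is the last one containing $x$.
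Give a new interval $I$ the least \emph{rank} $r\ge0$ such that at most three intervals of rank at least $r$ were visible in $I$ just before its arrival.
Colour $I$ from palette $r$, avoiding the colours of these intervals.
If two consecutive intervals containing a position have the same colour, the rank of the later one is then larger by at least $\kappa$.
So a failure requires an interval of rank at least $(m-1)\kappa$.

For each $a$, consider the word that lists the visible intervals of rank at least $a$ along the line.
An interval of rank $r$ increases the number of its runs by at most two if $r=a$, and does not increase it if $r<a$.
If $r>a$, it replaces a subword with at least four runs by a single run, so the number of runs decreases.
Writing $n_a$ for the number of intervals of rank at least $a$, we get $n_{a+1}\le2(n_a-n_{a+1})$. Hence $n_a\le(2/3)^an_0$.
\end{proof}

\subsection{Two colours}\label{sec:two}

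From now on the objects are points, and the \emph{ranges} are either all quadrants or the diagonal ones.
A range is \emph{alive} if it does not contain two points of different colours.

Our algorithms keep the uncoloured points in \emph{layers} $1,2,\dots$, and a new point enters layer $1$.
Certain ranges are \emph{tracked}.
A tracked range is \emph{private} for $q$ if it contains $q$ and no other point of the layer of $q$.
To \emph{tidy} the layers, we repeatedly take a point with no private range and move it to the next layer.
Note that tidying never removes the last point of a tracked range from a layer.

\begin{lemma}\label{lem:tidy}
After tidying, every layer is a $\prec$-antichain.
If a quadrant $Q$ contains five points $q_1,\dots,q_5$ of a layer, listed from left to right, then there are tracked ranges $Q_2,Q_4\subsetneq Q$ such that $Q_2$ lies to the left of $q_3$ and $Q_4$ lies below $q_3$.
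In particular, if the ranges are the diagonal quadrants, each has at most four points in a layer.
\end{lemma}
\begin{proof}
If $p\prec q$ are in the same layer, then $q$ has no private range.
Let $Q_2$ be private for $q_2$. It avoids $q_1$ and $q_3$, so it lies below $q_1$ and to the left of $q_3$. The range $Q_4$ is found in the same way.
Finally, no diagonal quadrant properly contains another.
\end{proof}

We now colour the layers on the schedule of a binary counter, in the spirit of the logarithmic method of Bentley and Saxe \cite{BS}.

\begin{proposition}\label{prop:two}
If $h\ge1$ is an integer and $m\ge144h+10$, then $\Nb(2,m)>2^h$ and $\Nl(2,m)>2^h$.
\end{proposition}
\begin{proof}
From below, we track all diagonal quadrants, alive or not.
From the left, we track the alive quadrants that contain a coloured point, and after each arrival we first make \emph{safe moves} for as long as possible.
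A safe move gives an uncoloured point $q$ a colour that occurs in no alive quadrant containing $q$.
In both cases we then tidy. Every uncoloured point now lies in a tracked range, so tidying empties no layer and terminates.

Every range (from below) or alive range (from the left) now has at most four points in each layer.
From below, this is Lemma~\ref{lem:tidy}.
From the left, suppose that an alive $Q$ has five.
The ranges $Q_2,Q_4$ of the lemma contain points of the same colour, say red.
As there is no safe move, $q_3$ lies in an alive quadrant $Q'$ with a blue point.
Then $Q'$ extends above $Q$ or to the right of $Q$, so it contains $Q_2$ or $Q_4$, a contradiction.

For $i\ge0$, split the $2^h$ rounds into \emph{blocks of level $i$}, each consisting of $2^{\max(h-i,0)}$ consecutive rounds.
The \emph{parent} of a block of level $i\ge1$ is the block of level $i-1$ containing it. A block has at most two children.
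At the end of every block of level $i$, we colour layer $2i+1$ red and layer $2i+2$ blue.
Whenever a layer is coloured, so are all later ones, and between rounds only the first $2h$ layers are occupied.

Fix a range $Q$ and rounds $\sigma\le\tau$ such that $Q$ is tracked from the start of round $\sigma$ to the end of round $\tau$.
No safe move is made in $Q$ during this time, since it would kill $Q$.
Call the points of $Q$ presented in these rounds \emph{late}.
If a late point is in some layer, then $Q$ meets all earlier layers.

Among the blocks ending in rounds $\sigma,\dots,\tau$, call a block \emph{used} if it colours a late point, and \emph{full} if it gives both colours to points of $Q$.
Let $f$ be the number of full blocks.
When a used block ends, $Q$ meets both layers of its parent. So the parent is full or ends after round $\tau$.
The latter accounts for at most one used block in each of the levels $1,\dots,h$.
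Hence there are at most $2f+h+1$ used blocks, and the number of late points is at most
\begin{equation}\label{eq:late}
8(2f+h+1)+8h.
\end{equation}

From below, suppose that some colour is missing among the late points after round $\tau$.
Each full block gave that colour to one of the at most $8h$ points of $Q$ that were uncoloured before round $\sigma$.
So $f\le8h$, and there are at most $144h+8<m$ late points, as required.

From the left, let $Q$ be alive after round $\tau$.
If it has no coloured point, it has at most $8h$ points.
Otherwise it had at most $8h+1$ points in the round when it first received a colour.
For the subsequent rounds \eqref{eq:late} applies with $f=0$. So $Q$ has at most $24h+9<m$ points.
\end{proof}

\section{Three or more colours}\label{sec:main}

We treat two cases together. In the \emph{quadrant case}, $k\ge3$ and all quadrants are ranges. In the \emph{interval case}, $k=3$ and the ranges are the diagonal quadrants.
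Our goal is the following.

\begin{proposition}\label{prop:main}
Let $L\ge1$ and $\omega\ge2$ be integers, let $K=2^{24}\omega^2$, and put
\[
g=\begin{cases}
K&\text{in the quadrant case with }k=3,\\
2+(\log K)/\kappa&\text{in the quadrant case with }k\ge4,\\
4+4\log_{5/4}K&\text{in the interval case.}
\end{cases}
\]
If $m>64L+1+g$, then some algorithm does not fail at depth $m$ on any input of at most $\omega^L$ points.
\end{proposition}

The idea is to colour points of deep layers by an online rule, while earlier layers are held in reserve.
When the rule has built up a large monochromatic set, we use the reserve to kill the ranges containing it.
The reserve points are coloured by the same rule, but going back by a constant number of layers will be $\omega$ times more expensive for the adversary.
The difficulty is that these points also enter neighbouring ranges without killing them.
We control this by colouring a region of geometrically distributed radius, as in the graph decompositions of Linial and Saks \cite{LS}.

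\subsection{The setup}

We use layers $1,\dots,8L+1$. The last layer is the \emph{bin}, and points are never moved out of it by tidying.
For $1\le i\le L$, \emph{tier $i$} consists of the layers $8i-7,\dots,8i$. The bin is tier $L+1$.
Put $\phi_i=\omega^{L+1-i}$. A point $p$ has a layer $\ell(p)$, and we write $\phi(p)=\phi_i$ if it is in tier $i$.
In the interval case we track all alive ranges. In the quadrant case we track the alive ranges that contain a coloured point.

Points are coloured in \emph{batches}.
Some of the $\prec$-minimal points of each batch become \emph{anchors}.
An anchor $p$ receives a weight $w(p)\ge1$. Like every coloured point it leaves the layers, but it keeps its tier and the numbers $\ell(p)$ and $\phi(p)$.
After every arrival and every batch, each uncoloured point $q$ for which there is an anchor $p\prec q$ is \emph{discarded}: it gets a colour different from that of $p$. A discarded point lies in no alive range.

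We need four more terms.
\begin{itemize}
\item The \emph{owner} of an alive range is the most recent anchor in it, if there is one.
\item An alive range is \emph{regular} if it contains a coloured point that was presented when the range was already tracked.
\item An anchor $s$ is \emph{heavy} if it owns a regular range and $w(s)\ge K$.
\item A batch $X$ \emph{clears} an anchor $s$ if, just before the batch, $s$ owns a regular range and every regular range it owns contains at least five points of $X$.
\end{itemize}

Our colouring rules will specify when an anchor $s$ \emph{feeds} a new anchor $p$. If moreover $\phi(p)>\phi(s)$, the pair $(s,p)$ is a \emph{leak}.
Summing over the play so far, put
\[
A=\sum_{\text{anchors }p}\phi(p),\qquad
B=\sum_{\text{leaks }(s,p)}\phi(p)w(s),\qquad
C=\sum_{\text{cleared }s}\phi(s)w(s).
\]

\subsection{Colouring a batch}

\begin{lemma}\label{lem:rule}
In both cases there is a rule for colouring batches with the following properties.
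\begin{enumerate}[\upshape(a)]
\item A range that meets a batch $X$ and stays alive contains at most four points of $X$, at least one of which is an anchor. In the quadrant case it contains exactly one point of $X$.
\item After tidying, an alive range has at most four points in each layer other than the bin.
\item If a batch $X$ creates a leak $(s,p)$, then just before the batch $s$ owns a regular range that contains $p$ and at most four points of $X$. For each $s$, a batch creates at most four leaks $(s,p)$.
\item Suppose that every batch clears all heavy anchors. Then at most $g$ points of an alive range are coloured in or after the batch that makes it regular.
\item Between batches, $C\le5A+20B$. If $s$ owns a regular range, then even $C+\phi(s)w(s)\le5A+20B$.
\end{enumerate}
\end{lemma}

By (a), a range gets a new owner when it becomes regular, and clearing $s$ kills all regular ranges of $s$. So a cleared anchor never owns a regular range again.

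\begin{proof}[Proof in the quadrant case]
The rule is a variant of the weighted online colouring in \cite{KLP}.
The \emph{staircase} is the left-to-right sequence of $\prec$-minimal coloured points.
We maintain that its members are anchors and that consecutive members have different colours.

The minimal points $p$ of $X$ become anchors one by one, and the rest of $X$ is then discarded.
Since $p$ was not discarded earlier, it joins the staircase, where it has at most two neighbours.
An anchor $s$ feeds $p$ if $p\prec s$ and, just before the batch, $s$ owns a regular range in which $p$ is the only point of $X$. Put
\[
w(p)=1+\sum_{s\text{ feeds }p}w(s).
\]
For $k=3$, give $p$ a colour different from those of its neighbours.
For $k\ge4$, use palette $\lfloor\log w(p)\rfloor$, and avoid the colours of the neighbours and of one feeder of maximum weight, if there is any.

The staircase points in a quadrant are consecutive, so an alive quadrant contains at most one of them.
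Thus, if a quadrant stays alive when it gains an anchor $p$, then $p\prec s$ for its previous owner $s$.
The coloured points of an alive quadrant therefore form a chain of anchors, whose least element is the owner.
This gives (a), because the anchors of one batch are incomparable.
If (b) failed, the ranges $Q_2,Q_4$ of Lemma~\ref{lem:tidy} would both contain the owner $s$. Then $s\prec q_3$, and $q_3$ would have been discarded.

If $s$ feeds $p$, then every range owned by $s$ contains $p$. So $s$ feeds no other anchor, is never cleared, and owns nothing after this batch.
This gives (c).
Moreover,
\[
\phi(p)w(p)\le\phi(p)+\sum_{s\text{ feeds }p}\phi(s)w(s)+\sum_{s:\,(s,p)\text{ a leak}}\phi(p)w(s).
\]
Summing over $p$ shows that the total of $\phi(s)w(s)$ over the anchors that feed nobody is at most $A+B$. This gives (e).

For (d), let $p_1,\dots,p_j$ be the points in question, in order of colouring, with $j\ge2$.
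Each feeds the next. As $p_{j-1}$ was not cleared, $w(p_{j-1})<K$.
The weights are increasing integers, so $j\le K$.
For $k\ge4$, the point $p_i$ has the colour of $p_{i+1}$, so another feeder of $p_{i+1}$ has weight at least $w(p_i)$.
Hence $w(p_{i+1})>2w(p_i)$. The palettes agree, so $\lfloor\log w\rfloor$ grows by at least $\kappa$ in each step, and $(j-2)\kappa\le\log K$.
\end{proof}

\begin{proof}[Proof in the interval case]
We return to the language of intervals and positions.
Among the inclusion-maximal intervals of $X$, choose a minimal subfamily $X_1$ with the same union as $X$.
Let $X_2$ be a minimal subfamily of $X\setminus X_1$ with the same union as $X\setminus X_1$.
In each of $X_1,X_2$, at most two members contain any position, and each member meets at most two others.
Give colour $1$ to $X_2$ and colour $2$ to $X\setminus(X_1\cup X_2)$. This kills every position lying in five members of $X$.

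The members of $X_1$ now become anchors, in order of increasing layer.
Each anchor will have a positive integer \emph{value}. An alive position has the value and the colour of its owner, and has value $0$ if it has no owner.
To colour $p\in X_1$, let $\mu_c$ be the largest value of an alive position of colour $c$ in $p$, or $0$ if there is none. Put
\[
v=1+\min_c\mu_c,\qquad\lambda=5/4,\qquad w(p)=\lambda^v.
\]
Give $p$ the value $v$ and a colour $c$ attaining the minimum, breaking ties as follows.
For $v\ge2$, let $U^*$ be the word formed by the colours of the alive positions in $p$ of value at least $v-1$, before $p$ is coloured. It contains all three colours.
Call the choice of $c$ \emph{central} if $U^*$ has exactly three runs and $c$ is the colour of the middle one. We avoid a central choice whenever possible.
An anchor feeds $p$ if it owns an alive position in $p$ just before $p$ is coloured.

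Property (a) is clear, and (b) follows from Lemma~\ref{lem:tidy}.
If $(s,p)$ is a leak, then $s$ comes from an earlier batch, by the order in which we treat $X_1$.
As $p$ was not discarded, it contains an endpoint of $s$. Since every alive position with an owner is regular, (c) follows.

For (d), note that $p$ meets at most two other members of $X_1$. So for some colour, all alive positions of that colour in $p$ have owners from earlier batches.
These owners were not cleared, so $\lambda^{v-1}<K$.
Every batch that meets a surviving position raises its value and colours at most four intervals containing it. This proves (d).

It remains to prove (e).
For $1\le i\le L+1$ and $a\ge1$, form a word $W_{i,a}$ by scanning the alive positions from left to right.
Write $0$ for a position of value less than $a$. For any other position, write its colour if its owner has tier at most $i$, and nothing otherwise.
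Let $\|W\|$ be the number of runs of $W$, where runs of $0$ count twice.
Deleting letters never increases $\|W\|$, and inserting one run of a colour increases it by at most $3$.
With $\phi_{L+2}=0$, define
\[
\Psi=\sum_{i=1}^{L+1}(\phi_i-\phi_{i+1})\sum_{a\ge1}\lambda^a\bigl(\|W_{i,a}\|-2\bigr).
\]
Every word contains a $0$, so $\Psi\ge0$. Initially $\Psi=0$, and killing positions does not increase $\Psi$.

Suppose that an anchor $p$ of tier $j$ gets value $v$ and colour $c$.
The positions that survive in $p$ had value less than $v$. So $W_{i,a}$ only loses letters if $i<j$ or $a>v$.
Fix $i\ge j$. For $a\le v$, the subword $U_a$ of $W_{i,a}$ coming from $p$ is replaced by one run of $c$, or by nothing.
Let $\Delta_a\le3$ be the change in $\|W_{i,a}\|$. We claim that
\begin{equation}\label{eq:delta}
\sum_{a=1}^v\lambda^a\Delta_a\le5-\lambda^v+20\sum_{s:\,(s,p)\text{ a leak}}w(s).
\end{equation}
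For $v=1$ this holds because $3\lambda=5-\lambda$.
If there is a leak $(s,p)$ in which $s$ has value at least $v-1$, it holds because the left side is at most $15\lambda^v$ and $20w(s)\ge16\lambda^v$.
Otherwise all positions contributing to $U^*$ have owners of tier at most $j$, so $U^*$ is a subsequence of $U_a$ for every $a<v$. There are two cases.

\emph{The choice is not central.}
For $a<v$, first reduce $U_a$ to $U^*$.
If $c$ is the first or last letter of $U^*$, delete the inner runs of $U^*$. If not, there are at least two inner runs, and we delete all but one of colour $c$.
Either way $\|W_{i,a}\|$ drops by at least one, and further deletions leave a single run of $c$.
Hence $\Delta_a\le-1$ for $a<v$, and the left side of \eqref{eq:delta} is at most $3\lambda^v-\sum_{a=1}^{v-1}\lambda^a=5-\lambda^v$.

\emph{The choice is central.}
Then $\Delta_a\le0$ for $a<v$, since $c$ occurs in $U_a$.
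By the tie-breaking rule, the two outer colours $c',c''$ of $U^*$ satisfy $\mu_{c'},\mu_{c''}\ge v$.
So $U_v$ contains the subsequence $c'\,0\,c''$. Replacing it by $c'\,c\,c''$ saves one, which gives $\Delta_v\le-1$. This proves \eqref{eq:delta}.

Multiply \eqref{eq:delta} by $\phi_i-\phi_{i+1}$, and sum over $i\ge j$ and over all anchors.
Since $\Psi\ge0$, we obtain $\sum_p\phi(p)w(p)\le5A+20B$, which implies (e).
\end{proof}

\subsection{Choosing a batch}

After each arrival we discard and tidy.
Then, as long as the bin is nonempty or there is a heavy anchor, we choose a batch, colour it, discard and tidy.
If a heavy anchor of tier $1$ appears, we \emph{give up} and the play ends.

Two points are \emph{adjacent} if some alive range contains both.
Put $\delta=1/(3200\omega)$. For each batch, draw independent positive integers $\rho_1,\dots,\rho_L$ with $\Pr[\rho_i>r]=(1-\delta)^r$ for $r\ge0$.
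Start with $Y=\emptyset$, and for $i=1,\dots,L$ perform the following \emph{stage $i$}.
\begin{enumerate}[(1)]
\item Add the heavy anchors of tier $i+1$ to $Y$.
\item Perform $\rho_i$ \emph{growth steps}. A growth step adds all anchors, of any tier, and all uncoloured points of tier $i$ that are adjacent to a point of the current $Y$.
\item For each of the eight layers of tier $i$, in increasing order, add its points that are adjacent to a point of the current $Y$.
\end{enumerate}
The batch $X$ consists of the bin and the uncoloured points of $Y$. Step (3) ensures the following.
\begin{enumerate}
\item[($*$)] If an alive range contains a point of $X$ in some layer, then all its points in later layers belong to $X$.
\end{enumerate}

\begin{lemma}\label{lem:regular}
Between batches, the layers met by a regular range with owner $s$ are exactly $1,\dots,d$ for some $d\ge\max(0,\ell(s)-4)$.
\end{lemma}
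\begin{proof}
Fix a range $Q$. Call an uncoloured point $q\in Q$ \emph{supported} if $Q$ meets all layers before $\ell(q)$.
A new point is supported.
While $Q$ is tracked, a supported point stays supported until it is coloured: this is clear for tidying, and follows from ($*$) for batches.

Consider a batch $X$ that meets $Q$ and after which $Q$ is regular.
Then $X$ contains a supported point of $Q$. This holds by induction if $Q$ was already regular, and by the definition of regularity if not.
Let $\ell$ be the first layer meeting $Q\cap X$.
After the batch, $Q$ meets all layers before $\ell$, and by ($*$) none after $\ell$.

The new owner $p$ was supported, since in the quadrant case it is the only point of $Q\cap X$, and in the interval case all points are supported.
So $Q\cap X$ meets each of the layers $\ell,\dots,\ell(p)$, and Lemma~\ref{lem:rule}(a) gives $\ell-1\ge\ell(p)-4$.
Until the next batch that meets $Q$, all its uncoloured points are supported and it loses no layer.
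\end{proof}

\begin{corollary}\label{cor:clear}
Let $s$ be an anchor of tier $i+1\ge2$ that owns a regular range.
If a batch contains all uncoloured points of tier $i$ adjacent to $s$, then it clears $s$.
If a batch creates a leak $(s,p)$, then $p$ has tier $i$ and is adjacent to $s$ just before the batch.
\end{corollary}
\begin{proof}
We have $\ell(s)\ge8i+1$, so each regular range of $s$ meets all layers up to $8i-3$. These include five layers of tier $i$, which proves the first claim.
By ($*$), such a range also has five points in the batch whenever it contains a batch point of tier less than $i$.
So the second claim follows from Lemma~\ref{lem:rule}(c).
\end{proof}

As $\rho_i\ge1$, every batch clears all heavy anchors.
In particular batches are nonempty, so $n$ rounds involve at most $n$ batches.

\begin{lemma}\label{lem:expect}
Against any fixed strategy of the adversary for $n$ rounds, the final values of $A,B,C$ satisfy
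\[
\E A\le n+\tfrac1{10}\E C\qquad\text{and}\qquad\E B\le\tfrac1{40}\E C.
\]
\end{lemma}
\begin{proof}
The anchors taken from the bin contribute at most $n$ to $A$.
For the other contributions we condition on the play before a batch and compare expected increments.

The set $Y$ is the union of the sets grown from the individual heavy anchors.
Let $s$ be a heavy anchor of tier $i_0+1$, let $i_0\le i\le L$, and let $Z$ be the set grown from $s$ by the end of stage $i$.
Each point of $Z$ is joined to $s$ by a walk in $Z$ with at most $R=\sum_{j=i_0}^i(\rho_j+8)$ steps, each between adjacent points.
Take a walk in $Z$ through $s$, with at most $2R$ steps, from the leftmost to the lowest point of $Z$. For each step fix an alive range containing its two ends.

We claim that these ranges contain every $q\in Z$ that is a minimal point of $X$.
This is clear if $q$ is on the walk, so suppose it is not.
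No $u\in Z$ satisfies $u\prec q$, since $q$ is minimal and was not discarded.
Hence the walk starts to the left of $q$ and ends to its right.
Some step goes from a point to the left of $q$, which must be higher than $q$, to a point to the right of $q$. The range of this step contains $q$, as claimed.

By Lemma~\ref{lem:rule}(b), each of these ranges has at most $32$ uncoloured points of tier $i$. So $Z$ yields at most $64R$ new anchors of tier $i$.
Since $\E\rho_j+8\le2/\delta$, the expected increment of $A$ due to $s$ is at most
\[
\sum_{j\ge0}\frac{128(j+1)}{\delta}\,\omega^{-j}\phi_{i_0}
\le\frac{512\,\omega}{\delta}\,\phi(s)\le\frac K{10}\,\phi(s)\le\frac{\phi(s)w(s)}{10}.
\]
The batch clears $s$, so the first inequality follows.

Now let $s$ be any anchor of tier $i+1\ge2$ that owns a regular range. No other anchor can be the first member of a leak in this batch.
Condition also on $\rho_1,\dots,\rho_{i-1}$.
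Let $D\ge0$ be the least number of growth steps in stage $i$ after which $Y$ would contain $s$.
Step (3) adds no more than eight further growth steps would.
So by Corollary~\ref{cor:clear}, a leak $(s,p)$ requires that $D$ is finite and $D\le\rho_i+9$.
If $\rho_i>D$, then $s$ is cleared, and by Lemma~\ref{lem:rule}(c) there is no leak $(s,p)$. Therefore, for finite $D$,
\begin{align*}
\Pr[\text{some leak }(s,p)]&\le\Pr[D-9\le\rho_i\le D]\\
&\le\bigl((1-\delta)^{-10}-1\bigr)\Pr[\rho_i>D]\le20\delta\Pr[s\text{ is cleared}].
\end{align*}
There are at most four leaks $(s,p)$, and each adds $\omega\phi(s)w(s)$ to $B$.
Hence $\E B\le80\omega\delta\,\E C=\E C/40$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Consider an alive range $Q$ at the end of a completed round.
The bin is empty, so $Q$ has at most $32L$ uncoloured points.
For the same reason, at most $32L+1$ points of $Q$ were presented before it was tracked.
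By Lemma~\ref{lem:rule}(d), it has at most $g$ other coloured points.
So $Q$ has fewer than $m$ points, and the algorithm does not fail unless it gives up.

Fix a strategy of the adversary for $n=\omega^L$ rounds, and let $\pi$ be the probability that we give up.
A heavy anchor $s$ of tier $1$ has $\phi(s)w(s)\ge K\omega^L$.
Lemmas~\ref{lem:rule}(e) and~\ref{lem:expect} give
\[
\E C+\pi K\omega^L\le5\,\E A+20\,\E B\le5n+\E C.
\]
All weights are bounded in terms of $n$, so $\E C$ is finite, and $\pi\le5/K<1$.
Thus no strategy of the adversary wins within $n$ rounds against all responses, and the required deterministic algorithm exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
The upper bounds follow from Propositions~\ref{prop:advbelow} and~\ref{prop:adv} and from \eqref{eq:compare}.

For the lower bounds, first let $m$ exceed a sufficiently large absolute constant.
Propositions~\ref{prop:online} and~\ref{prop:two}, together with \eqref{eq:compare}, give the first row and the first column, since an algorithm need not use all its colours.
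For the other entries, apply Proposition~\ref{prop:main} with $L=\lfloor m/200\rfloor$ and with
\[
\omega=\lfloor2^{-13}\sqrt m\rfloor,\qquad\omega=2^{\lfloor\kappa m/8\rfloor},\qquad\omega=2^{\lfloor m/100\rfloor}
\]
in its three cases, respectively. Each choice gives $g\le m/2$.
The quantity $L\log\omega$ is then $\Omega(m\log m)$, $\Omega(km^2)$ and $\Omega(m^2)$, respectively. The second bound transfers to $\Na$ by \eqref{eq:compare}.

For bounded $m$ we only need $\log N=\Omega(k)$, which is trivial for bounded $k$ as $N\ge2$.
For large $k$ it follows from Proposition~\ref{prop:online}, from \eqref{eq:compare}, and from the result of \cite{KLP} that up to $1.46^k$ points can be $k$-coloured online with no monochromatic quadrant containing two or more points.
\end{proof}

\section{Arborescences}\label{sec:arb}

\subsection{The upper bound}

The proof in \cite{source} assigns to each vertex a trimmed partially coloured tree, and shows that adjacent vertices receive different trees.
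We follow this idea with a more economical invariant. Its nested sets resemble those in Linial's lower bound for distributed colouring \cite{L}.

Define the \emph{type} $\tp_\tau(v)$ of a vertex $v$ after round $\tau$ recursively.
If $v$ has colour $c$, its type is the pair $(c,j)$, where $j$ is the largest number of vertices on a directed path from $v$ that is entirely coloured $c$.
If $v$ is uncoloured, its type is the set of the types of its out-neighbours. Pairs and sets are regarded as different.

\begin{lemma}\label{lem:type}
Let $uv$ be an edge directed from $u$ to $v$, and let $\sigma\le\tau$. Then $\tp_\tau(u)\ne\tp_\sigma(v)$ whenever both are defined.
\end{lemma}
\begin{proof}
We use induction on the size of the subtree rooted at $v$.
If both types are $(c,j)$, then after round $\tau$ a path of colour $c$ on $j+1$ vertices starts at $u$, a contradiction.
If both are the same set, this set contains $\tp_\tau(v)$. So $\tp_\tau(v)=\tp_\sigma(w)$ for some out-neighbour $w$ of $v$, contrary to the induction hypothesis.
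\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:arb}]
Let $T_h$ be the number of possible types of a vertex from which every directed path on $h+1$ vertices carries two colours.
Then $T_0=0$ and $T_h\le kh+2^{T_{h-1}}$, because the out-neighbours of such a vertex satisfy the condition for $h-1$ if the vertex is uncoloured.
It follows that $T_h\le\tw_{h-1}(k+2)-1$ for $h\ge1$.
Indeed, this holds for $h=1$. For $h\ge2$ the number $x=\tw_{h-2}(k+2)$ is at least $k+h$, so $kh+2^{x-1}<2^x$.

Label each vertex by its type after the round in which it is presented.
As long as the algorithm has not failed, at most $T=T_{m-1}$ labels occur, and adjacent vertices have different labels by Lemma~\ref{lem:type}.

We finish with a version of the standard doubling argument for online colourings of forests \cite{GL}.
The strategy $S_j$ builds a forest on at most $2^j-1$ new vertices whose roots have at least $j$ labels. The strategy $S_0$ does nothing.
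For $S_{j+1}$, play $S_j$ twice.
If the two sets of root labels differ, we are done. Otherwise present a vertex joined to all roots of the second forest; its label is not among the root labels of the first.
After $S_T$, one more vertex joined to all roots forces a failure.
Hence $\Narb(k,m)\le2^T\le\tw_{m-1}(k+2)$.
\end{proof}

In this strategy each new vertex is joined to the most recent roots. Thus the order is a post-order, and in particular it is geometric in the sense of \cite{source}.

\subsection{The lower bound}

Waiting lets the algorithm see the vertices that precede a given vertex on the path from the root.
This is exactly the information needed for the colour reduction of Cole and Vishkin \cite{CV}, which we use in the form given by Naor and Stockmeyer \cite{NS}.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:arb}]
Label each new vertex by the least nonnegative integer that is not the label of an out-neighbour.
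A vertex with label $j$ is the root of a subtree with at least $2^j$ vertices. So on fewer than $2^q$ vertices we obtain a proper labelling with $q$ labels.

Given a proper labelling with at most $\binom b{\lfloor b/2\rfloor}$ labels, identify the labels with $\lfloor b/2\rfloor$-subsets of $\{1,\dots,b\}$.
A \emph{reduction} relabels $v$ by the least element of its set that is missing from the set of its in-neighbour $u$.
This gives a labelling with $b$ labels. It is proper wherever defined, since the new label of $u$ belongs to the set of $u$.
After $d$ reductions, the label of $v$ is determined as soon as $v$ is the end of a directed path with $d$ edges.
For integers $x\ge3$ we have $\binom{2x}x\ge2\cdot2^x$, so $d$ reductions take $2\tw_d(x)$ labels to $2x$ labels.

Let $k\ge4$. For $m=2$ the initial labelling gives $\Narb(k,2)\ge2^k$.
For $m\ge3$, put $x=\bigl\lfloor\frac12\binom k{\lfloor k/2\rfloor}\bigr\rfloor\ge\max(3,2^k/(4k))$.
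Then $m-2$ reductions take $2\tw_{m-3}(x)$ labels to $k$ labels. We use these as colours as soon as they are determined.
The last two vertices of any directed path on $m$ vertices then have different colours. Hence
\[
\Narb(k,m)\ge\tw_{m-2}(x)\ge\tw_{m-1}(k-\log k-2).
\]

For $k\in\{2,3\}$, use $m-7$ reductions to take $2\tw_{m-7}(3)$ labels to six.
Colour a vertex red or blue according to whether its final label is larger or smaller than that of its in-neighbour.
The last six vertices of a directed path on $m$ vertices are then coloured. They cannot all have the same colour, as this would give seven strictly monotone labels.
Hence $\Narb(k,m)\ge\tw_{m-6}(3)$.
\end{proof}

\subsection{Application to bottomless rectangles}

The correspondence between arborescences and nested rectangles from \cite{source} preserves the number of objects, so it transfers both bounds.

\begin{corollary}
The bounds of Theorem~\ref{thm:arb} also hold for bottomless rectangles with pairwise disjoint boundaries, presented from below.
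For fixed $k\ge2$, the least depth that can be maintained on $n$ such rectangles is $\log^*n+O(1)$.
\end{corollary}
\begin{proof}
Any two such rectangles are disjoint or nested, and a new rectangle is contained in no earlier one.
Joining it to the maximal earlier rectangles inside it gives a leaf-to-root order. The rectangles covering a point form a directed path, so our algorithms apply.

Conversely, realise the adversary's post-order by keeping the root rectangles ordered from left to right by arrival.
A new vertex becomes a taller rectangle around the last few roots, or to the right of all roots if it is a leaf.
Every directed path starting at the new vertex is then exactly the set of rectangles covering some point, namely one just below the top side of its last member.
So an algorithm that does not fail on the rectangles does not fail on the arborescence.
\end{proof}

\end{document}
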